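\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newcommand{\D}{\mathfrak{D}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\er}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\begin{document}

\title{Quantum electrodynamics of relativistic\\ bound states with cutoffs:\\
a short variational proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Barbaroux, Dimassi and Guillot states that a Hamiltonian with
cutoffs for electrons, positrons and photons in the field of a nucleus is
self-adjoint and has a ground state at weak coupling. We give a short proof
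under the same hypotheses. The ground state comes from one variational
inequality, obtained by discarding at random the soft photons of an almost
minimizing vector.

The proof also gives self-adjointness for all coupling constants, and
uniqueness of the ground state at weak coupling.
\end{abstract}

\section{Introduction}

In \cite{BDG}, continuing \cite{DiG}, Barbaroux, Dimassi and Guillot studied
the quantized Dirac-Coulomb field coupled to transversal photons and to its own
charge density. The interaction is given by square integrable kernels. Their
main results are self-adjointness and, under an infrared condition, the
existence of a ground state, both for small coupling constants.

This article gives a short and self-contained proof of these two results.

The ground state of \cite{BDG} is constructed along the lines of Bach,
Fr\"ohlich and Sigal \cite{BFS1,BFS2} and Arai and Hirokawa \cite{AH}. The
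interaction is cut off at small photon momenta, and the momenta are discretized
in order to find a ground state of the cut-off operator. The pull-through
formula then bounds its number of photons, and finally the cutoff is removed.
The later treatments known to us also begin with ground states of a regularized
operator. Takaesu \cite{T1} used discretization for a related model with
spatial cutoffs. In \cite{T2} he reached all coupling constants for that model,
under additional smoothness and localization hypotheses, by combining
partitions of unity \cite{DG} with the methods of G\'erard \cite{Ge} and of
Griesemer, Lieb and Loss \cite{GLL}. See also \cite{HHS} for the spin-boson
model.

Here there is no regularized Hamiltonian, no discretization or localization of
the photons, no pull-through formula and no compactness argument. We take any
vector whose energy is within $\eps^2$ of the infimum, and discard each of its
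photons independently, with probability $\eps/(\omega+\eps)$ for a photon of
energy $\omega$. The energy cannot fall below its infimum, and this fact alone
bounds the number of photons that remain. The resulting state has almost
minimal energy and is close to the vacuum. The spectral theorem then shows that
the infimum is an eigenvalue.

The discarding map is the pure-loss channel of quantum optics, or equivalently
the isometry $\check\Gamma(j)$ of Derezi\'nski and G\'erard \cite{DG}. The idea
of deducing an overlap with the vacuum from a number bound is that of
\cite{AH,BFS1}. What appears to be new is the derivation of the number bound
from this channel, in Theorem~\ref{thm3}.

For self-adjointness we bound quartic fermionic operators by the number
operator. The anticommutator argument used for this is due to Bell \cite{Bell}
and Christiansen \cite{Chr}, who proved the particle conserving case; see also
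\cite{Vis}. We replace the explicit computation of the anticommutator by a
self-improving inequality, which treats all the terms at once. This also
repairs an estimate of \cite{BDG}, see Remark~\ref{rem}.

\section{The quantization of the Dirac-Coulomb field}

We recall the model of \cite{BDG} in condensed notation.

\subsection{The Fock space for electrons and positrons}

Let $H_D$ be the Dirac-Coulomb operator. Its bound states have labels
$(\gamma,n)$ and energies $E_{\gamma,n}\in[E_0,m_0c^2)$, where $E_0>0$. The
continuum states of electrons and positrons have labels $(\gamma,p,\pm)$, with
$p>0$, and energies $(m_0^2c^4+p^2)^{1/2}$. Let $\Sigma$ be the set of all these
labels, with counting measure in the discrete variables and Lebesgue measure in
$p$, and let $e(\xi)\geq E_0$ be the energy of $\xi\in\Sigma$.

We denote by $\F_D$ the antisymmetric Fock space over $L^2(\Sigma)$, by
$\Omega_D$ its vacuum and by $N_D$ its number operator. The free Hamiltonian
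$d\Gamma(H_D)$ is the second quantization of multiplication by $e$, so that
\begin{equation}\label{gap}
 d\Gamma(H_D)\geq E_0N_D .
\end{equation}

\subsection{Creation and annihilation operators}

Let $b(\xi)$, $b^*(\xi)$ be the fields on $\F_D$, which obey the canonical
anticommutation relations. A \emph{monomial} of degree $d$ with kernel
$w\in L^2(\Sigma^d)$ is a normally ordered expression
\[
 W=\int w(\xi_1,\dots,\xi_d)\,b^*(\xi_1)\cdots b^*(\xi_j)\,
 b(\xi_{j+1})\cdots b(\xi_d)\dd\xi_1\cdots\mathrm{d}\xi_d ,\qquad 0\leq j\leq d.
\]
It is defined as a form on vectors with finitely many particles, by letting the
creation operators act to the left. By the Cauchy-Schwarz inequality, it is a
bounded operator from the $\nu$-particle sector to the $(\nu+2j-d)$-particle
sector, and depends continuously on $w$. Its formal adjoint $W^*$ is a monomial
of the same degree, whose kernel has the same norm $\|w\|$. Monomials of degree
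$0$ are scalars.

\subsection{The Fock space for transversal photons}

The letter $k\in\er^3\times\{1,2\}$ stands for the momentum and polarization of
a photon, and $\omega(k)=c|k|$ for its energy. Let $\F_{ph}$ be the symmetric
Fock space over $L^2(\er^3\times\{1,2\})$, with vacuum $\Omega_{ph}$, and put
\[
 (a(k)\Phi)^{(n)}(k_1,\dots,k_n)=\sqrt{n+1}\;\Phi^{(n+1)}(k,k_1,\dots,k_n).
\]
The photon energy and the photon number have the quadratic forms
\[
 \la\Phi,H_{ph}\Phi\ra=\int\omega(k)\|a(k)\Phi\|^2\dd k,\qquad
 \la\Phi,N_{ph}\Phi\ra=\int\|a(k)\Phi\|^2\dd k .
\]

\subsection{The total Hamiltonian and the main results}

Let $\F=\F_D\otimes\F_{ph}$, $\Omega=\Omega_D\otimes\Omega_{ph}$ and
$H_0=d\Gamma(H_D)+H_{ph}$. Tensor factors $\one$ are usually omitted. The
interaction with the photons is
\[
 H_I^{(1)}=\int\big(v(k)\otimes a^*(k)+v(k)^*\otimes a(k)\big)\dd k ,
\]
where $v(k)$ is a finite sum of monomials of degree $2$ with measurable kernels
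$G_i(\xi_1,\xi_2;k)$. We put
\[
 G(k)=\sum_i\|G_i(\cdot\,;k)\|_{L^2(\Sigma^2)},\qquad
 C_\beta=\Big(\int G(k)^2\,\omega(k)^{-\beta}\dd k\Big)^{1/2},
 \quad\beta=0,1,2 .
\]
The Coulomb interaction $H_I^{(2)}$ is a symmetric finite sum of monomials of
degrees $2$ and $4$, with square integrable kernels.

\begin{defi}
For real $g_1,g_2$, the total Hamiltonian is
\[
 H=H(g_1,g_2)=H_0+g_1H_I^{(1)}+g_2H_I^{(2)} .
\]
\end{defi}

The Hamiltonian of \cite[Definition 2.1]{BDG} is of this form: extend each of
its kernels $G^\mu$ and $F^{(1)},\dots,F^{(6)}$ by zero to all of $\Sigma$ in
every fermionic variable.\footnote{The second term containing $F^{(4)}$ is to
be read as the adjoint of the first, as in \cite[Section~3]{BDG}.} The constants
called $C_\beta$ there are finite exactly when ours are.

\begin{theo}\label{thm1}
Suppose that $C_0$ and $C_1$ are finite. Then $H_I^{(1)}$ and $H_I^{(2)}$ are
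$H_0$-bounded with relative bound zero. For all real $g_1,g_2$, the operator $H$
is self-adjoint on $\D(H_0)$ and bounded below.
\end{theo}

\begin{theo}\label{thm2}
Suppose that $C_0$, $C_1$ and $C_2$ are finite. There are $g_0>0$ and
$K<\infty$ such that, whenever $g:=|g_1|+|g_2|\leq g_0$, the number
$E=\inf\sigma(H)$ is a simple eigenvalue of $H$. The normalized ground state
$\Phi$ satisfies $|\la\Omega,\Phi\ra|^2\geq1-Kg$.
\end{theo}

These statements contain Theorems 2.2 and 2.3 of \cite{BDG}. The explicit
smallness condition on $g_1,g_2$ imposed there for self-adjointness is not
needed.

\section{Proof of Theorem~\ref{thm1}}

Fix an orthonormal basis $(f_i)_{i\geq1}$ of $L^2(\Sigma)$ made of real
functions, and let $b_i=b(f_i)$. Thus $\|b_i\|=1$ and $\sum_ib_i^*b_i=N_D$. We
say that a monomial \emph{has $n$ modes} if its kernel is a linear combination
of tensor products of $f_1,\dots,f_n$. It is then a polynomial in the $b_i^*$ and
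$b_i$ with $i\leq n$, and $\|w\|$ is the $\ell^2$ norm of the array of
coefficients.

\begin{prop}\label{fermi}
There is an absolute constant $\kappa$ such that every monomial $W$ of degree
$d\in\{2,4\}$ satisfies
\[
 \|W\Psi\|\leq\kappa\,\|w\|\,\|(N_D+1)^{d/4}\Psi\| .
\]
\end{prop}

\begin{proof}
By continuity in $w$ on each sector, it is enough to treat monomials with $n$
modes, $n$ being arbitrary. Fix $r\geq1$ and let $P=\one_{[0,r]}(N_D)$. Let $m$
be the supremum of $\|PWP\|$ over all monomials with $n$ modes, of degree $0$,
$2$ or $4$, with $\|w\|\leq1$. Then $1\leq m<\infty$.

Take such a monomial $W$ of degree $2$ or $4$. Passing to $W^*$ if necessary, we
may assume that its last factor is an annihilation operator. Then
$W=\sum_lT_lb_l$, where the $T_l$ are monomials of degree $d-1$ whose kernels
$w_l$ satisfy $\sum_l\|w_l\|^2\leq1$. For unit vectors $\Phi,\Psi$ in the range
of $P$,
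\begin{equation}\label{anti}
 |\la\Phi,W\Psi\ra|^2\leq\sum_l\|b_l\Psi\|^2\,\sum_l\|T_l^*\Phi\|^2
 \leq r\sum_l\la\Phi,(T_lT_l^*+T_l^*T_l)\Phi\ra .
\end{equation}
If $d=2$, the anticommutator equals $\|w_l\|^2$, so $\|PWP\|\leq\sqrt r$.

If $d=4$, put $T_lT_l^*$ and $T_l^*T_l$ in normal order. Each product gives one
term for every way of contracting annihilation operators of the left factor with
creation operators of the right factor. The two terms without contraction
cancel, because exchanging two blocks of three operators in a normal product
gives the sign $(-1)^9$. A left factor with $q=0,1,2,3$ annihilation operators
gives $\sum_{j\geq1}\binom qj^2j!=0,1,6,33$ further terms, so at most $33$ terms
remain in all. Each is a monomial of degree $4$, $2$ or $0$. Up to a sign and
the order of the indices, its array of coefficients is
\[
 u(x,y)=\sum_zw'(x,z)\,\overline{w''(y,z)},
\]
where $x,y,z$ are multi-indices and $w',w''$ are obtained from $w_l$ by
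permuting indices. The Cauchy-Schwarz inequality gives $\|u\|\leq\|w_l\|^2$.
Hence \eqref{anti} and the definition of $m$ yield $\|PWP\|^2\leq33\,rm$.

This last bound also holds in degrees $0$ and $2$, since $m,r\geq1$. Taking the
supremum gives $m^2\leq33\,rm$, that is, $m\leq33\,r$. We have shown that
\[
 \|PWP\|\leq33\,r^{d/4}\|w\|,\qquad d=2,4 .
\]
Apply this on the $\nu$-particle sector with $r=\nu+4\leq4(\nu+1)$. Different
sectors have orthogonal images under $W$, so the proposition holds with
$\kappa=132$.
\end{proof}

\begin{rema}\label{rem}\rm
Proposition 3.4(ii) of \cite{BDG} asserts that a pair annihilation operator is
bounded by the $L^2$ norm of its kernel, with no power of $N_D$. This is not so.
Let $B_j=b(\varphi_j)b(\chi_j)$, $1\leq j\leq n$, with orthonormal electron
states $\varphi_j$ and positron states $\chi_j$. The kernel of $\sum_jB_j$ has
norm $\sqrt n$, but the expectation of $\sum_jB_j$ in the unit vector
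$2^{-n/2}\prod_j(1+B_j^*)\Omega_D$ is $n/2$. Number estimates for quadratic
operators are studied in detail in \cite{Otte}.
\end{rema}

We also need the usual bound for a field operator. Its proof is recalled in the
Appendix. Until Theorem~\ref{thm1} is proved, $\Psi$ is a vector of $\D(H_0)$
with finitely many particles; such vectors form a core for $H_0$.

\begin{lem}\label{bose}
Let $M=\one$ or $M=N_D+1$. If $\|v(k)M^{-1/2}\|$ and $\|v(k)^*M^{-1/2}\|$ are
at most $u(k)$, then
\[
 \|H_I^{(1)}\Psi\|\leq2\,\big\|(1+\omega^{-1})^{1/2}u\big\|_{L^2}\,
 \big\|M^{1/2}(H_{ph}+1)^{1/2}\Psi\big\| .
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Proposition~\ref{fermi}, the lemma applies with $M=N_D+1$ and $u=\kappa G$.
The operators $N_D$, $H_{ph}$ and $H_0$ commute. So \eqref{gap} gives, with a
constant $A$ depending only on $E_0$,
\begin{equation}\label{rel}
 \|H_I^{(1)}\Psi\|\leq A(C_0+C_1)\|(H_0+1)\Psi\|,\qquad
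 \|W\Psi\|\leq A\|w\|\,\|(H_0+1)\Psi\|
\end{equation}
for every monomial $W$ of degree $2$ or $4$. Both interactions therefore extend
to symmetric operators on $\D(H_0)$.

Now project every kernel, in each fermionic variable, onto the span of
$f_1,\dots,f_n$. By dominated convergence, the quantities $C_0$, $C_1$ and
$\|w\|$ of the remainders tend to zero as $n\to\infty$. By \eqref{rel}, so do
their relative bounds. The projected $H_I^{(2)}$ is bounded. The projected
$v(k)$ has norm at most $nG(k)$, so Lemma~\ref{bose} with $M=\one$ bounds the
projected $H_I^{(1)}$ by a multiple of $(H_{ph}+1)^{1/2}$, which has relative
bound zero. Hence both interactions have relative bound zero.

We conclude by the Kato-Rellich theorem \cite[Theorem X.12]{RS}: adding a
symmetric operator of relative bound less than one to a self-adjoint operator
that is bounded below gives a self-adjoint operator on the same domain, again
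bounded below.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

In this section $C_0$, $C_1$ and $C_2$ are finite. We use the space
$\F\otimes\F_{ph}$, whose last factor receives the discarded photons. An
operator on $\F$, such as $H$, $N_{ph}$ or $a(k)$, acts on this space through
the factor $\F$ only. In particular, the inequality $H\geq E$ still holds there.

\begin{theo}\label{thm3}
For every $\eps>0$ there is an isometry $U:\F\to\F\otimes\F_{ph}$ with the
following properties. If $\Phi\in\D(H_0)$, then $\Psi=U\Phi$ lies in
$\D(H_0\otimes\one)$, and
\begin{itemize}
\item[(i)] $\displaystyle\la\Psi,N_D\Psi\ra=\la\Phi,N_D\Phi\ra,\qquad
 \la\Psi,N_{ph}\Psi\ra=\int\frac{\omega(k)}{\omega(k)+\eps}\,
 \|a(k)\Phi\|^2\dd k<\infty$;
\item[(ii)] $\displaystyle\la\Psi,H\Psi\ra+\frac\eps2\la\Psi,N_{ph}\Psi\ra\leq
 \la\Phi,H\Phi\ra+\frac\eps2(\kappa g_1C_2)^2\la\Phi,(N_D+1)\Phi\ra$.
\end{itemize}
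\end{theo}

We first deduce Theorem~\ref{thm2} from this statement.

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Theorem~\ref{thm1}, there is $L\geq0$ such that $H_0\pm H_I^{(i)}\geq-L$ for
$i=1,2$. Hence $H\geq\frac12H_0-Lg$ when $g\leq\frac12$. Normal ordering gives
$E\leq\la\Omega,H\Omega\ra=0$.

Let $0<\eps\leq1$, and let $\Phi\in\D(H_0)$ be any unit vector with
$\la\Phi,H\Phi\ra\leq E+\eps^2$. By \eqref{gap},
\[
 \la\Phi,N_D\Phi\ra\leq2(Lg+\eps^2)/E_0 .
\]
So, by (ii), the unit vector $\Psi=U\Phi$ satisfies
\[
 \la\Psi,(H-E)\Psi\ra+\frac\eps2\la\Psi,N_{ph}\Psi\ra\leq\eps^2+K_1\eps g^2,
\]
with $K_1$ independent of $\eps,g_1,g_2$. Both terms on the left are
nonnegative. Together with (i), this gives a constant $K>0$, also independent of
$\eps,g_1,g_2$, such that
\begin{equation}\label{trial}
 \la\Psi,(H-E)\Psi\ra\leq K\eps,\qquad
 \la\Psi,(N_D+N_{ph})\Psi\ra\leq K(g+\eps).
\end{equation}

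Let $\Pi$ be the projection in $\F$ onto $\Omega$, and let
$P_\eta=\one_{[E,E+\eta]}(H)$ for $\eta>0$. We have
\[
 1-\Pi\leq N_D+N_{ph},\qquad 1-P_\eta\leq(H-E)/\eta,\qquad
 \|\Pi P_\eta\|=\|P_\eta\Omega\| .
\]
Writing $\Psi=P_\eta\Psi+(1-P_\eta)\Psi$, we obtain from \eqref{trial}
\[
 1-K(g+\eps)\leq\|\Pi\Psi\|^2\leq
 \Big(\|P_\eta\Omega\|+\sqrt{K\eps/\eta}\Big)^2 .
\]
The outer members do not involve $\Psi$. Let $\eps\to0$, and then $\eta\to0$.
The spectral theorem gives
\[
 \|\one_{\{E\}}(H)\,\Omega\|^2\geq1-Kg .
\]
Thus $E$ is an eigenvalue as soon as $g\leq g_0:=\min\{\frac12,\frac1{2K}\}$.

Finally, if $\Phi$ is any normalized ground state, it can be used in
\eqref{trial} for every $\eps$. By (i) and monotone convergence,
$\la\Phi,(N_D+N_{ph})\Phi\ra\leq Kg$. Hence
$|\la\Omega,\Phi\ra|^2\geq1-Kg>0$. No ground state is orthogonal to $\Omega$, so
the eigenvalue is simple.
\end{proof}

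\subsection{Proof of (i) of Theorem~\ref{thm3}}

Put
\[
 t=\Big(\frac{\omega}{\omega+\eps}\Big)^{1/2},\qquad s=(1-t^2)^{1/2}.
\]
Regard the $n$-photon component $\Phi^{(n)}$ of $\Phi\in\F$ as a symmetric
function with values in $\F_D$. The component of $U\Phi$ with $m$ kept and $n$
discarded photons is defined by
\begin{multline*}
 (U\Phi)^{(m,n)}(k_1,\dots,k_m;k'_1,\dots,k'_n)\\
 =\binom{m+n}{m}^{1/2}\prod_{i=1}^mt(k_i)\prod_{j=1}^ns(k'_j)\;
 \Phi^{(m+n)}(k_1,\dots,k_m,k'_1,\dots,k'_n).
\end{multline*}
Expanding the product $\prod_i(t(k_i)^2+s(k_i)^2)=1$ and using the symmetry of
$\Phi^{(m+n)}$ shows that $U$ is an isometry. It intertwines every operator
acting on $\F_D$ alone, in particular $N_D$. The energy of the kept photons is
at most that of all the photons, so $\|H_0U\Phi\|\leq\|H_0\Phi\|$. Lastly, the
identity $(m+1)\binom{m+n+1}{m+1}=(m+n+1)\binom{m+n}{m}$ gives
\begin{equation}\label{inter}
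 a(k)\,U\Phi=t(k)\,U\,a(k)\Phi\qquad\text{for almost every }k .
\end{equation}
This proves (i). The integral in (i) is finite because $t^2\leq\omega/\eps$.
\qed

\subsection{Proof of (ii) of Theorem~\ref{thm3}}

For $\Phi\in\D(H_0)$ we have
\begin{multline*}
 \la\Phi,H\Phi\ra=\big\la\Phi,\big(d\Gamma(H_D)+g_2H_I^{(2)}\big)\Phi\big\ra\\
 +\int\Big(\omega(k)\|a(k)\Phi\|^2
 +2g_1\operatorname{Re}\la v(k)\Phi,a(k)\Phi\ra\Big)\dd k .
\end{multline*}
The integral converges absolutely, since $C_1<\infty$ and
\begin{equation}\label{vk}
 \|v(k)\Phi\|\leq\kappa\,G(k)\,\|(N_D+1)^{1/2}\Phi\|
\end{equation}
by Proposition~\ref{fermi}. The same formula holds for $\Psi=U\Phi$. In passing
from $\Phi$ to $\Psi$, the fermionic term does not change. By \eqref{inter}, the
two terms of the integrand are multiplied by $t^2$ and by $t$. Therefore
\begin{multline}\label{diff}
 \la\Psi,H\Psi\ra-\la\Phi,H\Phi\ra\\
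 =-\int\Big((1-t^2)\,\omega\,\|a(k)\Phi\|^2
 +2g_1(1-t)\operatorname{Re}\la v(k)\Phi,a(k)\Phi\ra\Big)\dd k .
\end{multline}
Our choice of $t$ gives
\[
 (1-t^2)\,\omega=\eps t^2,\qquad
 0\leq1-t=t\Big(\sqrt{1+\eps/\omega}-1\Big)\leq\frac{\eps t}{2\omega}.
\]
Put $x(k)=t(k)\|a(k)\Phi\|$ and $y(k)=|g_1|\,\|v(k)\Phi\|/\omega(k)$. Then
\eqref{diff} is at most
\[
 \eps\int(xy-x^2)\dd k\leq\frac\eps2\int(y^2-x^2)\dd k .
\]
By (i), $\int x^2\dd k=\la\Psi,N_{ph}\Psi\ra$. By \eqref{vk},
$\int y^2\dd k\leq(\kappa g_1C_2)^2\la\Phi,(N_D+1)\Phi\ra$. This proves (ii).
\qed

\section{Appendix}

\subsection{Proof of Lemma~\ref{bose}}

By the Cauchy-Schwarz inequality,
\[
 X:=\int u(k)\,\|M^{1/2}a(k)\Psi\|\dd k\leq
 \|\omega^{-1/2}u\|_{L^2}\,\|M^{1/2}H_{ph}^{1/2}\Psi\| .
\]
The annihilation part $\int v(k)^*a(k)\Psi\dd k$ has norm at most $X$. The
$(n+1)$-photon component of the creation part is
$(n+1)^{-1/2}\sum_iv(k_i)\Psi^{(n)}(k_1,\dots,\widehat{k_i},\dots,k_{n+1})$,
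where the hat marks an omitted variable. Expanding its square and summing over
$n$, we find that the squared norm of the creation part is
\[
 \int\|v(k)\Psi\|^2\dd k
 +\iint\big\la v(k)a(k')\Psi,\,v(k')a(k)\Psi\big\ra\dd k\dd k'
 \leq\|u\|_{L^2}^2\|M^{1/2}\Psi\|^2+X^2 .
\]
Each of the two parts therefore has norm at most
$\|(1+\omega^{-1})^{1/2}u\|_{L^2}\|M^{1/2}(H_{ph}+1)^{1/2}\Psi\|$. \qed

\end{document}
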